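\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ecp}{\mathrm{ECP}}

\begin{document}

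\title[Sums of eigenfunctions near a convex boundary point]{Sums of eigenfunctions near a convex boundary point\\ Failure of the Extended Courant Property on every smooth plane domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Extended Courant Property is false for every smooth bounded plane domain, with the Dirichlet or the Neumann boundary condition, and for every large index $n$: some linear combination of the first $n$ eigenfunctions has at least $(\frac32-o(1))\,n$ nodal domains. One smooth boundary arc with positive curvature is enough, and the result holds for surfaces as well. The proof uses an anisotropic blow-up at a boundary point, which reduces the question to a construction with Hermite polynomials.\\[5pt]
\noindent\textsc{R\'esum\'e.} La propri\'et\'e \'etendue de Courant est en d\'efaut pour tout domaine plan born\'e et lisse, pour les conditions de Dirichlet et de Neumann, et pour tout indice $n$ assez grand~: une combinaison lin\'eaire des $n$ premi\`eres fonctions propres poss\`ede au moins $(\frac32-o(1))\,n$ domaines nodaux. Une dilatation anisotrope en un point du bord ram\`ene la question aux polyn\^omes d'Hermite.
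\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Given a bounded connected open set $\Omega\subset\R^2$ with Lipschitz boundary, consider the problem
\begin{equation}\label{E-evp}
-\Delta\varphi=\mu\,\varphi \quad\text{in }\Omega\,,
\end{equation}
with a boundary condition $\mf a\in\{\mf d,\mf n\}$, where $\mf d$ stands for Dirichlet and $\mf n$ for Neumann. Fix an orthonormal basis $\{\varphi_k\}_{k\ge1}$ of real eigenfunctions, with eigenvalues $\mu_1<\mu_2\le\mu_3\le\cdots$, and call $\cL_n$ the span of $\varphi_1,\dots,\varphi_n$. The \emph{nodal domains} of a function $f$ are the connected components of $\{f\ne0\}\subset\Omega$. We denote their number by $\beta_0(f)$, and we set
\begin{equation}\label{E-Bn}
B_n(\Omega,\mf a):=\sup\{\beta_0(f)~|~0\neq f\in\cL_n\}\,.
\end{equation}

Courant's theorem is the inequality $\beta_0(\varphi_n)\le n$. In dimension one, Sturm had shown that the same bound holds for all the elements of $\cL_n$. A footnote in the book of Courant and Hilbert \cite[p.~454]{CH} asserts, with a reference to the thesis of H.~Herrmann, that this remains true in higher dimensions. In our notation,
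\begin{equation}\label{E-ecp}
B_n(\Omega,\mf a)\le n\quad\text{for all }n\ge1\,.
\end{equation}
This assertion is known as the Courant--Herrmann conjecture, or as the \emph{Extended Courant Property}. Following \cite{BH}, we denote it by $\ecp(\Omega,\mf a)$.\medskip

Arnold noticed its relation with real algebraic geometry, and surfaces constructed by Viro \cite{Vi1} show that its analogue for $\R\mathrm P^3$ is false. In the plane, Gladwell and Zhu \cite{GZ} gave numerical counterexamples, and conjectured that the property holds for rectangles. B\'erard and Helffer \cite{BH1,BH2} disproved it for some domains with cracks and for some polygons, among them the equilateral triangle. They then obtained smooth counterexamples \cite[Theorem~1.2]{BH}: for a family of $C^\infty$ strictly convex domains $\Omega_t$ which tends to the equilateral triangle, a combination of a first and a second Neumann eigenfunction has three nodal domains, so that $\ecp(\Omega_t,\mf n)$ is false.

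Well chosen geometries give larger violations. Miyamoto \cite{Mi} constructed convex polygons whose second Neumann eigenfunction has many isolated global maxima, and hence a super-level set with many components. B\'erard, Charron and Helffer \cite{BCH} proved that $B_6(\Omega,\mf n)>N$ for the regular $N$-gon, when $N$ is large. For special smooth metrics on the torus \cite{BLS,BCH} and on the sphere \cite{BCH}, a combination of two eigenfunctions can have infinitely many nodal domains.

Much less is known when the geometry is given in advance. On any closed manifold, some combination of the first $n$ eigenfunctions has at least $c\,n$ nodal domains, with an unspecified constant $c>0$, see \cite{BPPPSS}; this does not contradict \eqref{E-ecp}. One is thus led to ask which smooth domains satisfy the $\ecp$. Our main result is that none does.

\begin{theorem}\label{T-main}
Let $\Omega\subset\R^2$ be any bounded domain with $C^\infty$ boundary, and let $\mf a\in\{\mf d,\mf n\}$. Then,
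\begin{equation}\label{E-main}
\liminf_{n\to\infty}\frac{B_n(\Omega,\mf a)}{n}\ge\frac32\,.
\end{equation}
In particular, $\ecp(\Omega,\mf a)$ is false, and the inequality $B_n(\Omega,\mf a)\le n$ holds for finitely many $n$ only.
\end{theorem}

The proof uses only a small piece of the boundary. We shall work under the following assumption.

\begin{assump}\label{A-main}
The set $\Omega$ is a bounded Lipschitz domain in $\R^2$, or the interior of a compact connected $C^\infty$ Riemannian surface with boundary. There is a point $z_0\in\partial\Omega$ near which $\partial\Omega$ is $C^\infty$, and at which its geodesic curvature is positive (as it is for a Euclidean disk).
\end{assump}

\begin{theorem}\label{T-gen}
Under Assumption~\ref{A-main}, let $\mf a\in\{\mf d,\mf n\}$, let $U$ be a neighborhood of $z_0$, and let $\varepsilon>0$. There exists $n_0$ with the following property. For $n\ge n_0$, every subspace $E\subset\cL_n$ spanned by eigenfunctions contains a function which has at least
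\[
\tfrac32\dim E-\varepsilon\,n
\]
nodal domains with compact closure in $\Omega\cap U$. In particular, \eqref{E-main} holds.
\end{theorem}

The boundary of a smooth bounded plane domain has positive curvature at a point farthest from the origin. Theorem~\ref{T-main} is therefore a special case of Theorem~\ref{T-gen}. The latter also applies to the stadium, and to the triangle with rounded corners, for which \cite{BH} gives numerical evidence. More generally, it has the following consequence.

\begin{corollary}
A bounded convex plane domain with piecewise $C^\infty$ boundary, which satisfies $\ecp(\Omega,\mf d)$ or $\ecp(\Omega,\mf n)$, is a polygon.
\end{corollary}

\begin{remarks} About the scope of these statements.
\begin{enumerate}
\item The curvature assumption cannot be omitted. Every spherical cap smaller than a hemisphere satisfies \eqref{E-main}, whereas $B_n\le n+O(\sqrt n)$ for the hemisphere, see Remark~\ref{R-hemi}.
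\item In the examples of \cite{BH}, the failure already occurs for $n=2$. This cannot be the case for all domains. In the disk, a second Neumann eigenfunction has the form $g(r)\cos(\theta-\theta_0)$, with $g$ increasing and $g(0)=0$, and its strict sub- and super-level sets are connected.
\item We prove no upper bound for plane domains, and we do not claim that the constant $\frac32$ is optimal.
\end{enumerate}
\end{remarks}

Here is the idea of the proof. Let $x$ be the arc length along the boundary and $y$ the distance to it, and give them the weights $3$ and $2$. Along a straight boundary, the Taylor series of a sum of Neumann eigenfunctions is even in $y$. Along a convex boundary, its lowest weight part lies in another space of polynomials, in which $x^iy^{2j}$ is replaced by a polynomial close, for large $j$ and after scaling, to $y^{2j+3i/2}H_i(x\,y^{-3/2})$. The Hermite polynomial $H_i$ has $i$ simple real zeros, whereas $x^i$ vanishes at one point only. These zeros cost no parameter, and they allow us to produce three nodal domains for every two dimensions.

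\subsection*{Organization of the paper}
In Section~\ref{S-blow}, we blow up the space $E$ at a generic boundary point. The outcome is Proposition~\ref{P-blow}, which provides a space $V$ of polynomials with almost the dimension of $E$. In Section~\ref{S-poly}, we study model spaces $\cW_j$ of fixed dimension, and we find polynomials with many nodal domains in them (Proposition~\ref{P-window}). In Section~\ref{S-proof}, we fill $V$ with copies of the spaces $\cW_j$, placed at distinct boundary points, and we deduce Theorem~\ref{T-gen}.

\section{A blow-up argument}\label{S-blow}

\subsection{Geometric framework}

Assumption~\ref{A-main} is in force from now on. We use Fermi coordinates $(x,y)\in[-2\rho,2\rho]\times[0,2\rho]$ centered at $z_0$, in which the metric reads
\begin{equation}\label{E-fermi}
J(x,y)^2\,dx^2+dy^2\,,\qquad J(x,y)=1-\kappa(x)\,y+O(y^2)\,.
\end{equation}
We choose $\rho\le1$ so small that the chart is contained in $U$, and that the curvature $\kappa$ is positive there. We call $\omega\subset\Omega$ the open set $\{|x|<2\rho,\ 0<y<2\rho\}$. By elliptic regularity, the eigenfunctions are $C^\infty$ up to $\{y=0\}$.\medskip

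\noindent\textbf{Notation.} We set $\N=\{0,1,\dots\}$, $\R^2_+=\{y>0\}$, and
\[
\sigma=0\ \text{ if }\mf a=\mf n\,,\qquad\sigma=1\ \text{ if }\mf a=\mf d\,.
\]
The boundary condition then reads $\partial_y^{1-\sigma}f(x,0)=0$.\medskip

We shall only count nodal domains which survive small perturbations.

\begin{definition}
Let $f$ be a continuous function on an open set $O\subset\R^2$. An \emph{island} of $f$ is an open set $G$, with compact closure in $O$, such that for some sign $\epsilon\in\{-1,1\}$, the function $\epsilon f$ is positive on $\partial G$, and negative at some point of $G$. For a space $V$ of functions on $O$, we call $\iota(V)$ the supremum of the integers $m$ such that some $f\in V$ has $m$ pairwise disjoint islands.
\end{definition}

We take $O=\omega$ for subspaces of $\cL_n$, and $O=\R^2_+$ for all other spaces.

\begin{remarks}\label{R-isl} The following facts are immediate.
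\begin{enumerate}
\item An island $G$ contains a nodal domain, since the nodal domain of a point of $G$ at which $\epsilon f<0$ cannot meet $\partial G$.
\item An island $G$ of $f$ is an island of every function close enough to $f$, uniformly on $\overline G$.
\item Islands are preserved by homeomorphic changes of variables, and when $f$ is multiplied by a positive continuous function.
\end{enumerate}
\end{remarks}

\subsection{Preliminary estimates}

We need to know that few elements of $\cL_n$ vanish to an order much larger than $\sqrt n$. The method is classical: one lifts sums of eigenfunctions to harmonic functions, see \cite{Li,JL}. We use three known results.\medskip

\textbf{(a)} \emph{Monotonicity of the frequency} (\cite{GL}; see \cite[\S2.1]{LM} for this form). Let $u\not\equiv0$ solve $\operatorname{div}(A\nabla u)=0$ in a ball of $\R^3$ centered at $0$, where $A$ is symmetric, Lipschitz and uniformly elliptic, with $A(0)=I$. Let $B(r)$ be the concentric ball of radius $r$, with unit normal $\nu$, and let
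\[
H(r)=\frac1{r^{2}}\int_{\partial B(r)}\langle A\nu,\nu\rangle\,u^2\,,\qquad
\cN(r)=\frac1{r\,H(r)}\int_{B(r)}\langle A\nabla u,\nabla u\rangle\,.
\]
Then $e^{Cr}\cN(r)$ is nondecreasing, and $|H'/H-2\cN/r|\le C$, where $C$ depends only on the ellipticity and Lipschitz constants.\smallskip

\textbf{(b)} \emph{Propagation of smallness} (\cite[\S2.2]{LM}, with interior estimates). Let $Z=\Omega\times\,]-1,1[$, let $B\subset Z$ be a ball, and let $K'\subset Z$ be compact. There exist $C$ and $\theta\in\,]0,1[$ such that every harmonic function $u$ in $Z$ satisfies
\[
\sup_{K'}|u|\le C\,\|u\|_{L_2(B)}^{\theta}\,\|u\|_{L_2(Z)}^{1-\theta}\,.
\]

\textbf{(c)} \emph{Heat kernel bound.} For both boundary conditions, we have $\sum_ke^{-t\mu_k}\varphi_k^2\le C/t$ in $\Omega$, for $0<t\le1$, because $\Omega$ has the Sobolev extension property, see \cite[\S2.4]{Da}.\medskip

Comparison with the Dirichlet problem in a coordinate square gives $\mu_n=O(n)$. Taking $t=1/n$ in (c), we obtain a constant $C_0$ such that
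\begin{equation}\label{E-weyl}
\mu_n\le C_0\,n\,,\qquad\sum_{k\le n}\varphi_k^2\le C_0\,n\ \text{ in }\Omega\,.
\end{equation}

\begin{lemma}\label{L-van}
There is an open interval $\Gamma\subset\,]-\rho,\rho[$ with the following property. For every $\eta>0$, there exists $C_1(\eta)$ such that, for all $n\ge1$, all $s\in\Gamma$ and all integers $m\ge C_1\sqrt n$, the functions of $\cL_n$ which vanish to order at least $m$ at $(s,0)$ form a space of dimension at most $\eta\,n$.
\end{lemma}

\begin{proof}
Let $|s|<\rho$, call $W$ the space in question, and take a function $f=\sum_{k\le n}a_k\varphi_k\in W$ with $L_2$-norm $1$. The function
\[
F(z,t)=\sum_{k\le n}a_k\,\varphi_k(z)\cosh(t\sqrt{\mu_k})
\]
is harmonic in $\Omega\times\R$, and $\|F\|_{L_2(Z)}\le2e^{\sqrt{\mu_n}}$. It is even in $t$, and $\partial_t^{2l}F(\cdot,0)=(-\Delta)^lf$ vanishes to order at least $m-2l$ at $(s,0)$. Hence, $F$ vanishes to order at least $m$ at $(s,0,0)$.

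In the coordinates $(x,y,t)$, extend $F$ to $y<0$ as an even function if $\sigma=0$, and as an odd function if $\sigma=1$. Extend $J$ as an even function. The extension of $F$ is $C^1$, and it is a weak solution of $\operatorname{div}(A\nabla F)=0$, where $A=\operatorname{diag}(J^{-1},J,J)$ is Lipschitz and equal to $I$ on $\{y=0\}$. Apply (a) with center $(s,0,0)$. Since $H(r)=O(r^{2m})$, we have $\cN(0+)\ge m$. It follows that $\cN(r)\ge m/2$ for $r\le r_*$, where $r_*\in\,]0,\rho[$ depends only on the metric. Consequently, $H(r/2)\le C\,2^{-m}H(r)$ for $r\le r_*$ and, after integration,
\[
\|F\|_{L_2(B(r_*/2))}\le C\,2^{-m/2}\,\|F\|_{L_2(Z)}\,.
\]

Let $\Gamma=\,]-r_*/8,r_*/8[$. For $s\in\Gamma$, the ball $B(r_*/2)$ contains the fixed ball $B\subset Z$ with center $(0,r_*/4,0)$ and radius $r_*/8$. Choose a compact set $K\subset\Omega$ such that the area of its complement satisfies $2C_0\,|\Omega\setminus K|\le\eta$. By (b) and \eqref{E-weyl},
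\[
\sup_K|f|\le C\,2^{-\theta m/2}\,e^{\sqrt{C_0n}}\,,
\]
where $C$ and $\theta$ depend on $K$, but not on $f,s,m,n$. If $C_1$ is large enough, this implies that $\int_{\Omega\setminus K}f^2\ge\frac12$. Summing over an orthonormal basis of $W$, and using \eqref{E-weyl}, we find
\[
\dim W\le2\int_{\Omega\setminus K}\sum_{k\le n}\varphi_k^2\le\eta\,n\,.\qedhere
\]
\end{proof}

\subsection{The model space}

The \emph{weight} of the monomial $x^ay^b$ is $3a+2b$. The word ``homogeneous'' always refers to this weight. Introduce the Tricomi operator
\[
T:=\partial_y^2+y\,\partial_x^2\,,
\]
which lowers weights by $4$. This operator and these weights are familiar from the study of glancing rays, see \cite{Fr}.

\begin{definition}
The space $\cP$ consists of the real polynomials $q(x,y)$ such that $\partial_y^{1-\sigma}T^jq\,(x,0)\equiv0$ for all $j\in\N$. The \emph{traces} of $q\in\cP$ are the polynomials
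\[
\gamma_jq\,(x):=\partial_y^{\sigma}T^jq\,(x,0)\,,\qquad j\in\N\,.
\]
\end{definition}

Define positive numbers $c_{j,l}$, for $j,l\in\N$, by $c_{0,0}=1$ and
\begin{equation}\label{E-rec}
d(d-1)\,c_{j,l}=c_{j-1,l}+c_{j,l-1}\,,\qquad d=\sigma+2j+3l\,,
\end{equation}
where terms with a negative index are zero. Note that \eqref{E-rec} also holds for $j=l=0$. For $(i,j)\in\N^2$, the polynomial
\begin{equation}\label{E-pij}
p_{i,j}(x,y):=\sum_{0\le2l\le i}(-1)^l\,c_{j,l}\;y^{\sigma+2j+3l}\,\frac{x^{i-2l}}{(i-2l)!}
\end{equation}
is homogeneous, with weight
\[
w(i,j):=3i+4j+2\sigma\,.
\]

\begin{lemma}\label{L-basis}
The polynomials $p_{i,j}$ form a basis of $\cP$. We have $\gamma_jp_{i,j}=x^i/i!$, and the other traces of $p_{i,j}$ vanish. For all $q\in\cP$ and $a\in\R$,
\begin{equation}\label{E-exp}
q(a+x,y)=\sum_{i,j}(\gamma_jq)^{(i)}(a)\;p_{i,j}(x,y)\,.
\end{equation}
\end{lemma}

\begin{proof}
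By \eqref{E-rec}, we have $Tp_{i,0}=0$, and $Tp_{i,j}=p_{i,j-1}$ for $j\ge1$. Furthermore, $p_{i,0}=y^\sigma x^i/i!+O(y^3)$, and $p_{i,j}=O(y^2)$ for $j\ge1$. This shows that $p_{i,j}\in\cP$, and gives its traces.

Since $T$ commutes with translations in $x$, the two sides of \eqref{E-exp} belong to $\cP$ and have the same traces. Their difference $u$ is such that $T^ju$ and $\partial_yT^ju$ vanish on $\{y=0\}$, for all $j$. If $u\neq0$, write $u=y^mg(x)+O(y^{m+1})$ with $g\ne0$. For $j=\lfloor m/2\rfloor$,
\[
T^ju=\frac{m!}{(m-2j)!}\;y^{m-2j}g(x)+O(y^{m-2j+1})\,,
\]
a contradiction since $m-2j\in\{0,1\}$.
\end{proof}

\subsection{Blow-up at a generic boundary point}

For $\tau\in\{0,1\}$, define differential operators in the chart by
\begin{equation}\label{E-Q}
Q^\tau_0=\partial_y^\tau\,,\qquad Q^\tau_{j+1}=Q^\tau_j\,\Delta-\partial_x^2\,Q^\tau_j\,.
\end{equation}
The space $\cL_n$ is invariant under $\Delta$, and $\partial_x$ is tangent to the boundary. By induction on $j$, the boundary condition therefore gives
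\begin{equation}\label{E-bc}
Q^{1-\sigma}_jf\,(x,0)\equiv0\qquad\text{for all }f\in\cL_n,\ j\in\N\,.
\end{equation}
For $\alpha=(i,j)\in\N^2$ and $f\in\cL_n$, define a function on $\Gamma$ by
\[
\ell_\alpha f\,(s):=\partial_x^i\,Q^\sigma_jf\,(s,0)\,.
\]
With $e_1=(1,0)$ and $e_2=(0,1)$, we have
\begin{equation}\label{E-shift}
\ell_{\alpha+e_1}f=(\ell_\alpha f)'\,,\qquad
\ell_{\alpha+e_2}f=\ell_\alpha(\Delta f)-(\ell_\alpha f)''\,.
\end{equation}

Given $s\in\Gamma$, consider the Taylor series at the origin of the function
\[
f^s(x,y):=f\big(s+\sqrt{2\kappa(s)}\,x,\;y\big)\,.
\]
When this series is not zero, we call its nonzero homogeneous component of least weight the \emph{initial part} of $f$ at $s$.

\begin{lemma}\label{L-init}
Assume that $f\in\cL_n$ has an initial part $q$ at $s$, with weight $k$. Then $q\in\cP$, and
\[
\ell_{(i,j)}f\,(s)=
\begin{cases}
0&\text{if }w(i,j)<k\,,\\
(2\kappa(s))^{-i/2}\,(\gamma_jq)^{(i)}(0)&\text{if }w(i,j)=k\,.
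\end{cases}
\]
In particular, $k$ is the least weight $w(\alpha)$ for which $\ell_\alpha f(s)\ne0$.
\end{lemma}

\begin{proof}
Let $\cD_m$ be the set of finite sums of operators $g(x,y)\,y^c\,\partial_x^a\partial_y^b$, with $g$ smooth up to the boundary, $a,b,c\in\N$, and $3a+2b-2c\le m$. By the Leibniz rule, $\cD_m\cD_{m'}\subset\cD_{m+m'}$ and $[\partial_x,\cD_m]\subset\cD_m$. Hence, $[\partial_x^2,\cD_m]\subset\cD_{m+3}$. It follows from \eqref{E-fermi} that
\[
\Delta-\partial_x^2-T_\kappa\in\cD_3\,,\qquad\text{where }T_\kappa:=\partial_y^2+2\kappa(x)\,y\,\partial_x^2\in\cD_4\,.
\]
Writing \eqref{E-Q} as $Q^\tau_{j+1}=Q^\tau_j\,(\Delta-\partial_x^2)+[Q^\tau_j,\partial_x^2]$, we obtain by induction
\begin{equation}\label{E-QT}
Q^\tau_j-\partial_y^\tau\,T_\kappa^j\in\cD_{4j+2\tau-1}\,.
\end{equation}

An operator in $\cD_m$ lowers the weights in a Taylor series at $(s,0)$ by at most $m$. In the variables of $f^s$, the operator $T_\kappa$ becomes $T$, up to a term which lowers weights by at most $1$. By \eqref{E-QT}, the Taylor series of $(Q_j^\tau f)^s$ is therefore
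\[
\partial_y^\tau T^jq+\big(\text{terms of weight}>k-4j-2\tau\big)\,.
\]
Restrict this series to $y=0$. For $\tau=1-\sigma$, \eqref{E-bc} shows that $q\in\cP$. For $\tau=\sigma$, we obtain the values of $\ell_{(i,j)}f(s)$. The last assertion follows from \eqref{E-exp}, because $q\ne0$.
\end{proof}

\begin{proposition}\label{P-blow}
For every $\eta>0$, there exists $C_2(\eta)$ with the following property. For every $n\ge1$, and every subspace $E\subset\cL_n$ spanned by eigenfunctions, there exist a subspace $V\subset\cP$, and integers $r_0\ge r_1\ge\dots\ge0$, such that:
\begin{enumerate}
\item $\sum_jr_j\ge\dim E-\eta\,n$. Furthermore, $r_0\le C_2\sqrt n$, and at most $C_2\sqrt n$ of the $r_j$ are nonzero.
\item For every $j$, and every polynomial $g(x)$ of degree less than $r_j$, there exists $v\in V$ with $\gamma_jv=g$, and $\gamma_{j'}v=0$ for all $j'<j$.
\item $\iota(E)\ge\iota(V)$.
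\end{enumerate}
\end{proposition}

\begin{proof}
Order $\N^2$ by increasing weight $w$ and, for equal weights, by increasing $j$. This is a total order $\prec$, invariant under translations. Let $m=\lceil C_1\sqrt n\,\rceil$, with $C_1$ as in Lemma~\ref{L-van}, and $\Lambda=\{\alpha~|~w(\alpha)\le3m\}$.

For $\alpha\in\Lambda$ and $s\in\Gamma$, let $R_\alpha(s)$ be the rank of the family of linear forms $f\mapsto\ell_\beta f(s)$ on $E$, where $\beta\preceq\alpha$. These finitely many functions are bounded, integer valued and lower semicontinuous. Choose $s_0\in\Gamma$ at which their sum is maximal. They are then all constant on an open interval $\Gamma_0\ni s_0$. Let $S$ be the set of $\alpha\in\Lambda$ such that the form $f\mapsto\ell_\alpha f(s)$ on $E$ is not a linear combination of the preceding ones. This set does not depend on $s\in\Gamma_0$.\medskip

\textbf{Claim.} \emph{If $\alpha\notin S$, then $\alpha+e_1\notin S$ and $\alpha+e_2\notin S$.}\smallskip

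This is clear if $\alpha\notin\Lambda$. Otherwise, there are functions $b_\beta$ on $\Gamma_0$, smooth by Cramer's rule, such that
\[
\ell_\alpha f=\sum_{\beta\in S,\ \beta\prec\alpha}b_\beta\;\ell_\beta f\qquad\text{on }\Gamma_0\,,\text{ for all }f\in E\,.
\]
Since $\Delta E\subset E$, this relation also applies to $\Delta f$. Using \eqref{E-shift}, we get
\begin{align*}
\ell_{\alpha+e_1}f&=\sum\big(b_\beta\,\ell_{\beta+e_1}f+b_\beta'\,\ell_\beta f\big)\,,\\
\ell_{\alpha+e_2}f&=\sum\big(b_\beta\,\ell_{\beta+e_2}f-2b_\beta'\,\ell_{\beta+e_1}f-b_\beta''\,\ell_\beta f\big)\,.
\end{align*}
In each line, the indices on the right precede the index on the left; for the second line, note that $w(\beta+e_1)\le w(\alpha)+3<w(\alpha+e_2)$. This proves the claim.\medskip

The claim means that $S=\{(i,j)~|~0\le i<r_j\}$, for some nonincreasing sequence $(r_j)$.\medskip

\emph{Assertion (1).} The number $\sum r_j$ of elements of $S$ is the codimension in $E$ of the space of functions $f$ such that $\ell_\alpha f(s_0)=0$ for all $\alpha\in\Lambda$. By Lemma~\ref{L-init}, the Taylor series of such a function has no term of weight at most $3m$, so that $f$ vanishes to order at least $m$ at $(s_0,0)$. By Lemma~\ref{L-van}, this space has dimension at most $\eta\,n$. Since $S\subset\Lambda$, both $r_0$ and the number of nonzero $r_j$ are at most $m+1$.\medskip

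\emph{Assertion (2).} For $\alpha=(i,j)\in S$, choose $f_\alpha\in E$ such that $\ell_\alpha f_\alpha(s_0)\ne0$, and $\ell_\beta f_\alpha(s_0)=0$ for all $\beta\prec\alpha$. Its Taylor series is not zero. By Lemma~\ref{L-init}, its initial part $v_\alpha$ at $s_0$ belongs to $\cP$ and has weight $w(\alpha)$. By the same lemma and \eqref{E-exp}, we can normalize $f_\alpha$ in such a way that
\[
v_\alpha\in p_{i,j}+\operatorname{span}\{p_{i',j'}~|~j'>j\}\,.
\]
Thus, $\gamma_jv_\alpha=x^i/i!$, and $\gamma_{j'}v_\alpha=0$ for $j'<j$. We define $V$ to be the span of the $v_\alpha$, $\alpha\in S$.\medskip

\emph{Assertion (3).} Given $v=\sum a_\alpha v_\alpha\in V$, and $\delta>0$, consider the function $f_\delta=\sum a_\alpha\,\delta^{-w(\alpha)}f_\alpha\in E$. By Taylor's formula,
\[
f_\delta^{s_0}(\delta^3x,\delta^2y)\longrightarrow v(x,y)\qquad\text{as }\delta\to0\,,
\]
uniformly on compact subsets of $\R^2_+$. By Remarks~\ref{R-isl}, any finite family of disjoint islands of $v$ yields as many disjoint islands of $f_\delta$ in $\omega$, for $\delta$ small enough.
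\end{proof}

\section{Polynomials with many nodal domains}\label{S-poly}

\subsection{Preparation}

The next lemma is an elementary instance of Viro's patchworking \cite{Vi2}. Let $P_k(X)$, $k_0\le k\le k_1$, be real polynomials. For $k_0<k<k_1$, we say that a bounded open interval $I$ is \emph{$k$-admissible} if, for some sign $\epsilon$,
\begin{itemize}
\item $\epsilon P_{k-1}$ and $\epsilon P_{k+1}$ are positive on $\overline I$,
\item $\epsilon P_k$ is positive at both end points of $I$, and negative at some point of $I$.
\end{itemize}

\begin{lemma}\label{L-patch}
If $I$ is $k$-admissible then, for $M$ large enough, the rectangle $I\times\,]M^{2k-2},M^{2k+2}[$ is an island of the function
\[
q_M(X,Y):=\sum_{l=k_0}^{k_1}M^{-l^2}\,Y^l\,P_l(X)\,.
\]
\end{lemma}

\begin{proof}
For $X\in\overline I$ and $\theta\in[k-1,k+1]$, we have
\[
M^{-\theta^2}q_M(X,M^{2\theta})=\sum_{l=k-1}^{k+1}M^{-(l-\theta)^2}P_l(X)+O(M^{-1})\,.
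\]
When $X$ is an end point of $I$, the three terms in the sum have the sign $\epsilon$, and one of the three coefficients is at least $M^{-1/4}$. When $\theta$ is an integer, the right-hand side is $P_\theta(X)+O(M^{-1})$. For $M$ large, $\epsilon q_M$ is therefore positive on the four sides of the rectangle, and negative at some point with $\theta=k$.
\end{proof}

We use the monic Hermite polynomials,
\begin{equation}\label{E-herm}
H_i(X)=\sum_{0\le2l\le i}\frac{(-1)^l\,i!}{2^l\,l!\,(i-2l)!}\;X^{i-2l}\,.
\end{equation}
The polynomial $H_i$ has the parity of $i$, and it has $i$ simple real zeros. The function $u=e^{-X^2/4}H_i$ solves $u''+(i+\frac12-\frac{X^2}4)\,u=0$. By Sturm's comparison theorem, two zeros of $H_i$ are at distance at least $\pi(i+\frac12)^{-1/2}$. In particular, $H_i$ has $O(\sqrt i\,)$ zeros in $[-2,2]$.

\subsection{The Hermite model}

For $L\in\N$, let $\cH_L$ be the space of functions on $\R^2_+$ spanned by
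\begin{equation}\label{E-HL}
y^{2t+3i/2}\,H_i(x\,y^{-3/2})\,,\qquad(i,t)\in\N^2,\quad3i+4t\le L\,.
\end{equation}
The number of such pairs $(i,t)$ is
\begin{equation}\label{E-NL}
N_L=\frac{L^2}{24}+O(L)\,.
\end{equation}

\begin{proposition}\label{P-herm}
We have $\iota(\cH_L)\ge\frac{L^2}{16}-O(L^{3/2})$.
\end{proposition}

\begin{proof}
In the coordinates $X=x\,y^{-3/2}$, $Y=y^{1/2}$ on $\R^2_+$, the functions \eqref{E-HL} read $Y^{3i+4t}H_i(X)$. For $6\le k\le L$, let
\[
\cI_k:=\{i\in\N~|~3i\le k\,,\ 3i\equiv k\bmod4\}\,.
\]
This set is not empty, and its elements have the parity of $k$. It has $h_k\ge\frac k{12}-1$ elements, and the largest one is at least $\frac k3-4$. When $k$ is even, the smallest one is $0$ or $2$. We shall choose $P_k$ in the span of $\{H_i~|~i\in\cI_k\}$, for $6\le k\le L$. The function $q_M$ of Lemma~\ref{L-patch} then belongs to $\cH_L$.

Fix $R>2$, larger than all the zeros of $H_1,\dots,H_L$, and let
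\[
\Sigma:=\{X~|~2\le|X|\le R\}\,.
\]

\emph{Choice of $P_k$ for $k$ odd.} We take $P_k=H_i$, with $i=\max\cI_k$. This polynomial is positive on $[R,\infty[$, and negative on $]-\infty,-R]$.\smallskip

\emph{Choice of $P_k$ for $k$ even.} We take an even polynomial $P_k$ which is positive on $\Sigma$, and for which there are points $R=X_1<X_2<\dots<X_{h_k}$, depending on $k$, with
\begin{equation}\label{E-alt}
(-1)^{l-1}P_k(X_l)>0\,.
\end{equation}
To construct it, start from $H_0=1$ or $H_2=X^2-1$, which are positive on $\Sigma$. Assume that the first $h$ elements of $\cI_k$ have been used, and that $X_1,\dots,X_h$ have been found. Add $(-1)^h\delta\,H_i$, where $i$ is the next element of $\cI_k$. For $\delta>0$ small enough, the inequalities already obtained still hold. The new polynomial has the sign $(-1)^h$ near $+\infty$, and this gives $X_{h+1}$.\medskip

We now count admissible intervals, for $7\le k\le L-1$.\smallskip

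\textbf{(a)} Let $k$ be odd. The polynomial $P_k$ has $\frac k3-O(\sqrt k\,)$ simple zeros in the interior of $\Sigma$. Hence, $\frac k6-O(\sqrt k\,)$ components of $\{P_k<0\}$ have their closure in the interior of $\Sigma$. Enlarge them slightly. Since $P_{k-1}$ and $P_{k+1}$ are positive on $\Sigma$, we obtain as many disjoint $k$-admissible intervals, contained in $\Sigma$.\smallskip

\textbf{(b)} Let $k$ be even, and $1\le l\le h_k-2$. By \eqref{E-alt}, if $l$ is odd, the interval $]X_l,X_{l+2}[$ is $k$-admissible with $\epsilon=1$. If $l$ is even, the interval $]-X_{l+2},-X_l[$ is $k$-admissible with $\epsilon=-1$. We obtain at least $\frac k{12}-3$ disjoint $k$-admissible intervals, which do not meet $\Sigma$.\smallskip

The corresponding rectangles are pairwise disjoint. Indeed, if two of them have equal or consecutive indices $k$, their projections on the $X$-axis are disjoint. Otherwise, their projections on the $Y$-axis are disjoint. For $M$ large enough, they are all islands of $q_M$, and their number is at least
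\[
\sum_{\substack{k\le L\\k\text{ odd}}}\frac k6+\sum_{\substack{k\le L\\k\text{ even}}}\frac k{12}-O(L^{3/2})
=\frac{L^2}{24}+\frac{L^2}{48}-O(L^{3/2})\,.\qedhere
\]
\end{proof}

\subsection{Back to the model space}

Given $L$, and $j\in\N$, define
\begin{equation}\label{E-W}
\cW_j:=\operatorname{span}\{p_{i,j+t}~|~(i,t)\in\N^2,\ 3i+4t\le L\}\subset\cP\,.
\end{equation}
This space has dimension $N_L$, and it is spanned by homogeneous polynomials with weight at most $4j+2\sigma+L$.

\begin{proposition}\label{P-window}
For every $\eta\in\,]0,1[$, there exist integers $L$, $j_*$, and $\nu\ge(\frac32-\eta)\,N_L$, such that $\iota(\cW_j)\ge\nu$ for all $j\ge j_*$.
\end{proposition}

\begin{proof}
By \eqref{E-NL} and Proposition~\ref{P-herm}, we can choose $L$, and a function in $\cH_L$ with $\nu\ge(\frac32-\eta)N_L$ disjoint islands. We show that $\cW_j$ tends to $\cH_L$ after scaling.

Let $b_{j,l}=(\sigma+2j+3l)!\;c_{j,l}$. By \eqref{E-rec}, we have $b_{j,0}=1$ and, for $l\ge1$,
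\[
b_{j,l}=b_{j-1,l}+(\sigma+2j+3l-2)\,b_{j,l-1}\,.
\]
By induction on $l$, it follows that $b_{j,l}\sim j^{2l}/l!$ as $j\to\infty$. Hence, for $l$ fixed,
\[
\frac{c_{j,l}}{c_{j,0}}=b_{j,l}\;\frac{(\sigma+2j)!}{(\sigma+2j+3l)!}\sim\frac1{l!\,(8j)^l}\,.
\]
Comparing \eqref{E-pij} with \eqref{E-herm}, we find that, for $(i,t)$ fixed and $j\to\infty$,
\[
\frac{i!\,(2\sqrt j\,)^i}{c_{j+t,0}}\;y^{-\sigma-2j}\;p_{i,j+t}\Big(\frac x{2\sqrt j}\,,\,y\Big)\longrightarrow y^{2t+3i/2}\,H_i(x\,y^{-3/2})\,,
\]
uniformly on compact subsets of $\R^2_+$. The change of variables and the positive factor $y^{-\sigma-2j}$ do not depend on $(i,t)$. Every element of $\cH_L$ is thus a limit of functions $y^{-\sigma-2j}q_j(x/(2\sqrt j),y)$, with $q_j\in\cW_j$. The proposition follows from Remarks~\ref{R-isl}.
\end{proof}

\section{Proof of Theorem~\ref{T-gen}}\label{S-proof}

\subsection{Adding up the islands}

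Fix $L$. For $t\in\mathbb Z$, let $\lambda_t$ be the number of $i\in\N$ such that $3i+4t\le L$ if $t\ge0$, and let $\lambda_t=0$ if $t<0$. Then,
\begin{equation}\label{E-lam}
\sum_t\lambda_t=N_L\,,\qquad\lambda_t=0\ \text{ unless }0\le t\le L\,.
\end{equation}
Placing a copy of $\cW_{j}$ at a boundary point imposes $\lambda_t$ conditions on the trace $\gamma_{j+t}$. The next proposition says that these conditions are the only obstruction.

\begin{proposition}\label{P-pack}
Let $V\subset\cP$ and $(r_j)$ satisfy Assertion~(2) of Proposition~\ref{P-blow}. Let $0\le j_1\le j_2\le\dots\le j_m$ be integers such that
\begin{equation}\label{E-cap}
\sum_{a=1}^m\lambda_{j-j_a}\le r_j\qquad\text{for all }j\in\N\,.
\end{equation}
If $\nu$ is an integer such that $\iota(\cW_{j_a})\ge\nu$ for all $a$, then $\iota(V)\ge m\,\nu$.
\end{proposition}

\begin{proof}
We work at the boundary points $(a,0)$, $1\le a\le m$. Let $D_a=4j_a+2\sigma+L$. We say that a polynomial $v$ is \emph{negligible at $a$} if all the monomials of $v(a+x,y)$ have weight greater than $D_a$.\medskip

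\textbf{Claim 1.} \emph{For every $a$, and every $q\in\cW_{j_a}$, there exists $v\in V$ which is negligible at $1,\dots,a-1$, and such that $v(x,y)-q(x-a,y)$ is negligible at $a$.}\smallskip

We look for $v\in V$ such that $\gamma_jv=0$ for $j<j_a$, and such that, for $j\ge j_a$,
\begin{equation}\label{E-interp}
\left\{
\begin{array}{ll}
(\gamma_jv)^{(i)}(b)=0&\text{for }1\le b<a,\ \ 0\le i<\lambda_{j-j_b}\,,\\[5pt]
(\gamma_jv)^{(i)}(a)=(\gamma_jq)^{(i)}(0)&\text{for }0\le i<\lambda_{j-j_a}\,.
\end{array}
\right.
\end{equation}
For a given $j$, this is a Hermite interpolation problem with at most $r_j$ conditions, by \eqref{E-cap}. Such a problem can be solved, with arbitrary data, by a polynomial of degree less than $r_j$. Start from $v=0$, and treat $j=j_a,j_a+1,\dots,j_a+L$ in this order. At each step, the assumption on $V$ allows us to add any polynomial of degree less than $r_j$ to $\gamma_jv$, without changing the preceding traces. There is no condition for $j>j_a+L$, so that this procedure yields $v$.

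Let $b\le a$, and let $(i,j)$ satisfy $w(i,j)\le D_b$. If $j<j_a$, both $\gamma_jv$ and $\gamma_jq$ vanish. If $j\ge j_a$, then $j\ge j_b$, and the inequality $w(i,j)\le D_b$ means that $i<\lambda_{j-j_b}$. The claim now follows from \eqref{E-interp} and \eqref{E-exp}.\medskip

\textbf{Claim 2.} \emph{For $0\le a\le m$, there exists $u\in V$ which is negligible at $1,\dots,a$, and which has $(m-a)\,\nu$ disjoint islands.}\smallskip

For $a=m$, take $u=0$. Assume that $u$ has been found for some $a\ge1$. Choose $q\in\cW_{j_a}$ with $\nu$ disjoint islands, and write $q=\sum_{k\le D_a}q_k$, where $q_k\in\cW_{j_a}$ is homogeneous with weight $k$. Let $v_k\in V$ be associated with $q_k$ by Claim~1. For $\delta>0$, set
\[
u_\delta:=u+\sum_{k\le D_a}\delta^{D_a+\frac12-k}\,v_k\in V\,.
\]
This polynomial is negligible at $1,\dots,a-1$. It tends to $u$ when $\delta$ tends to zero, so that the $(m-a)\,\nu$ islands of $u$ are islands of $u_\delta$, for $\delta$ small enough. On the other hand, because $u$ is negligible at $a$,
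\[
\delta^{-D_a-\frac12}\;u_\delta(a+\delta^3x,\delta^2y)=q(x,y)+O(\delta^{1/2})\,,
\]
uniformly on compact sets. For $\delta$ small enough, $u_\delta$ therefore has $\nu$ disjoint islands which shrink to the point $(a,0)$. They do not meet the former islands, whose closures are fixed compact subsets of $\R^2_+$. This proves the claim for $a-1$.\medskip

The proposition is the case $a=0$ of Claim~2.
\end{proof}

\subsection{End of the proof}

Let $\eta\in\,]0,1[$ satisfy $4\eta\le\varepsilon$. Take $L$, $j_*$ and $\nu$ from Proposition~\ref{P-window}, and $C_2$ from Proposition~\ref{P-blow}. These numbers depend neither on $n$ nor on $E$.

Given $E\subset\cL_n$ spanned by eigenfunctions, let $V$ and $(r_j)$ be as in Proposition~\ref{P-blow}. Define
\[
m_j:=\Big\lfloor\frac{r_{j+L}}{N_L}\Big\rfloor\ \text{ for }j\ge j_*\,,\qquad m_j:=0\ \text{ for }j<j_*\,.
\]
Let $j_1\le\dots\le j_m$ be the sequence in which each $j$ occurs $m_j$ times. Since $(r_j)$ is nonincreasing, \eqref{E-lam} gives
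\[
\sum_{a=1}^m\lambda_{j-j_a}=\sum_{t=0}^L\lambda_t\,m_{j-t}\le\sum_{t=0}^L\lambda_t\,\frac{r_{j-t+L}}{N_L}\le r_j\,,
\]
which is Condition~\eqref{E-cap}. Furthermore, by Assertion~(1) of Proposition~\ref{P-blow},
\begin{align*}
N_L\,m&\ge\sum_{j\ge j_*+L}r_j-N_L\,C_2\sqrt n\\
&\ge\dim E-\eta\,n-(j_*+L+N_L)\,C_2\sqrt n\,.
\end{align*}
Hence, $N_L\,m\ge\dim E-2\eta\,n$ for $n\ge n_0$, where $n_0$ does not depend on $E$. Propositions~\ref{P-blow}, \ref{P-window} and \ref{P-pack} now yield
\[
\iota(E)\ge\iota(V)\ge m\,\nu\ge\big(\tfrac32-\eta\big)\big(\dim E-2\eta\,n\big)\ge\tfrac32\dim E-\varepsilon\,n\,.
\]
By Remarks~\ref{R-isl}, disjoint islands of a function $f\in E$ contain distinct nodal domains of $f$, with compact closure in $\omega\subset\Omega\cap U$. Theorem~\ref{T-gen} is proved, and so is Theorem~\ref{T-main}.\hfill\qed

\begin{remark}\label{R-hemi}
Consider the hemisphere $\{x_3>0\}$ of the unit sphere, whose boundary is a geodesic. Let $d$ be the least integer such that $\frac12(d+1)(d+2)\ge n$. The eigenfunctions are the spherical harmonics which are even ($\sigma=0$) or odd ($\sigma=1$) in $x_3$. Every $f\in\cL_n$ can therefore be written as $x_3^\sigma\,P(x_1,x_2)$, where $P$ is a polynomial of degree at most $d$. The nodal domains of $f$ project onto distinct nodal domains of the polynomial $(1-x_1^2-x_2^2)\,P$ in $\R^2$. A polynomial of degree $k$ has at most $\frac12(k+1)(k+2)$ nodal domains in $\R^2$; this is the $\ecp$ for the isotropic harmonic oscillator, see \cite[Appendix~B]{BCH}. It follows that
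\[
B_n\le\tfrac12(d+3)(d+4)=n+O(\sqrt n\,)\,.
\]
Thus, positive curvature cannot be replaced by nonnegative curvature in Assumption~\ref{A-main}.
\end{remark}

\end{document}
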